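\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pless}{\preccurlyeq}
\newcommand{\pmore}{\succcurlyeq}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\re}{Re}

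\begin{document}

\title[Hyper-positive definite functions on general trees]{Hyper-positive definite functions\\ on general rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Wang classified the spectral measures of branching-type stationary stochastic processes on rooted homogeneous trees and asked what happens on other trees. For an arbitrary rooted tree without leaves, we obtain (1) a Poisson representation of all spectral measures with the optimal radius, and the exact conditions on the tree under which its converse holds, either globally or near white noise, (2) a necessary and sufficient condition on a measure to be a spectral measure, with explicit criteria for several classes of trees of finite type, (3) the largest possible singular mass of a spectral measure.

Along the way, we prove that every power bounded weighted shift on a locally finite rooted tree is similar to a contraction.
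\end{abstract}

\maketitle

\section{Introduction}

\subsection{Branching-type stationary processes on general rooted trees}

The purpose of this paper is to remove the homogeneity assumption from the classification, due to Qiu and Wang \cite{QW1}, of {\it branching-type stationary stochastic processes (abbr. branching-type SSP)}.

Let $T$ be a rooted tree without leaves, with root $e$ and graph distance $d(\cdot,\cdot)$, and put $|\sigma|=d(e,\sigma)$. We write $\sigma\pless\tau$ if $\sigma$ lies on the geodesic from $e$ to $\tau$. We denote by $\Ch(\sigma)$ the set of children of $\sigma$, by $\sigma^{-i}$ its ancestor at distance $i$, and by $T^\sigma$ the subtree $\{\tau:\tau\pmore\sigma\}$. The set of geodesic rays issued from $e$ is $\partial T$.

Measures on the unit circle $\T$ are finite and positive, $m$ is the normalized Haar measure, and $\N=\{0,1,\dots\}$. Set
\[
\widehat\nu(n)=\int_\T \zeta^{-n}\,d\nu(\zeta),\qquad F_\nu(z)=\widehat\nu(0)+2\sum_{n\ge1}\widehat\nu(n)z^n\quad(z\in\D).
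\]
For $0<r\le1$, the Poisson convolution $P_r*\mu$ is the measure with Fourier coefficients $r^{|n|}\widehat\mu(n)$. The cone of all measures $P_r*\mu$ is denoted by $\cP(r)$.

\begin{definition}[Branching-type SSP, \cite{QW1}]
A centered square-integrable process $(X_\sigma)_{\sigma\in T}$ is a branching-type SSP with spectral measure $\nu$ if
\[
\langle X_\sigma,X_\tau\rangle=K_\nu(\sigma,\tau):=
\begin{cases}
\widehat\nu(|\tau|-|\sigma|),&\text{if $\sigma\pless\tau$ or $\tau\pless\sigma$},\\
0,&\text{otherwise}.
\end{cases}
\]
\end{definition}

Let $\cS(T)$ be the set of these spectral measures, that is, of the measures $\nu$ for which the kernel $K_\nu$ is positive definite. Let $\cS_1(T)$ be the set of probability measures in $\cS(T)$.

On the rooted $q$-homogeneous tree $T_q$, the sequences $\widehat\nu$ with $\nu\in\cS(T_q)$ are called $q$-hyper-positive definite. The main theorem of Qiu and Wang \cite[Theorems 1.2 and 1.8]{QW1} is
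\begin{equation}\label{QW}
\cS(T_q)=\cP(1/\sqrt q).
\end{equation}
For $q=1$ this is the Herglotz-Bochner Theorem. On general trees they introduced
\[
\Delta_n=\sup_{\sigma\in T}\#\{\tau\pmore\sigma: d(\sigma,\tau)=n\},\qquad n\in\N,
\]
and showed that $\cS(T)$ consists of the multiples of $m$ if and only if $\Delta_1=\infty$. So nothing is lost in the following assumption.

{\flushleft\bf Assumption on $T$}: we have $\Delta_1<\infty$.

\medskip
The sequence $(\Delta_n)$ is sub-multiplicative. Hence the {\it growth rate} $b=\lim_n\Delta_n^{1/n}$ exists, and $1\le b^n\le\Delta_n\le\Delta_1^n$.

\begin{theorem}[General rooted trees]\label{thm-main}
\leavevmode
\begin{enumerate}[\rm(i)]
\item We have
\[
\cP(1/\sqrt{\Delta_1})\subset\cS(T)\subset\cP(1/\sqrt b).
\]
On no tree can the first radius be increased or the second radius be decreased.
\item The following are equivalent:
\begin{enumerate}[\rm(a)]
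\item $\Delta_n=b^n$ for all $n$;
\item $\cS(T)=\cP(1/\sqrt b)$;
\item each element of $\cS_1(T)$ is the barycenter of exactly one probability measure on the extreme points of $\cS_1(T)$.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $M:=\sup_n\sqrt{\Delta_n/b^n}<\infty$;
\item there is $\varepsilon>0$ such that $P_{1/\sqrt b}*\mu\in\cS(T)$ for every probability measure $\mu$ with $\sup_\D|F_\mu-1|\le\varepsilon$;
\item whenever $F_\mu$ is bounded on $\D$, there is $c\ge0$ with $P_{1/\sqrt b}*\mu+cm\in\cS(T)$.
\end{enumerate}
In {\rm(b)} one can take $\varepsilon=1/(15M^3)$.
\end{enumerate}
\end{theorem}

The first inclusion in (i) already follows from \eqref{QW} by restriction to a subtree. Condition (ii)(a) says that $T$ contains complete $\Delta_1$-ary trees of every finite height. It holds for $T_q$, and also almost surely for a leafless Galton-Watson tree with bounded offspring. On every other tree, (ii)(c) rules out any Herglotz-Bochner representation with a unique representing measure. In (iii)(c), adding $cm$ to the spectral measure amounts to adding an independent white noise to the process. Remark \ref{rem-sharp} shows that the class of measures in (iii)(c) cannot be enlarged in general.

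By \cite[Proposition 1.4]{QW1}, the condition $\sum1/\Delta_n<\infty$ forces all spectral measures to be absolutely continuous, with density in $L^2$. The exact condition for absolute continuity is much weaker.

\begin{proposition}\label{prop-ac}
Denoting by $\nu_\sing$ the singular part of $\nu$, we have
\[
\max_{\nu\in\cS_1(T)}\nu_\sing(\T)=\frac1{\#\partial T}.
\]
In particular, all spectral measures on $T$ are absolutely continuous if and only if $\partial T$ is infinite.
\end{proposition}

\subsection{The embedding problem}

Problem 1 of \cite{QW1} asks which stationary processes on a ray extend to a branching-type SSP on a given tree, that is, for a description of $\cS(T)$. It is solved there for $T_q$ and for the tree $T(q;1)$ made of $q$ rays joined at the root. The next criterion holds on every tree.

\begin{theorem}[Factorization criterion]\label{thm-fact}
A measure $\nu$ belongs to $\cS(T)$ if and only if one can attach to each $\sigma\in T$ a vector $(g_\sigma(i))_{0\le i\le|\sigma|}$ and a non-negative definite matrix $(Q_\sigma(i,j))_{0\le i,j\le|\sigma|}$ so that
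\begin{align}
Q_\sigma(i,j)&=\sum_{\tau\in\Ch(\sigma)}Q_\tau(i+1,j+1),\label{flow}\\
\widehat\nu(n)&=\sum_{\tau\pmore\sigma}g_\tau\big(d(\sigma,\tau)+n\big)\,\overline{g_\tau\big(d(\sigma,\tau)\big)}+Q_\sigma(n,0),\qquad 0\le n\le|\sigma|,\label{fact}
\end{align}
with absolutely convergent series. These data can be chosen so that, whenever $T^\sigma$ and $T^\tau$ are isomorphic, $g_\sigma=g_\tau$ and $Q_\sigma=Q_\tau$ on the common range of indices.
\end{theorem}

The proof is a Wold decomposition along the tree. Related factorizations are known for multi-Toeplitz operators \cite{Pop}, for their analogues on directed graphs \cite{KK}, and for finite matrices with a chordal sparsity pattern \cite{AHMR}.

\begin{remark}
Theorem \ref{thm-fact} is an existence criterion, and we do not have a closed formula for $\cS(T)$ on every tree. Such a formula would give the spectral radius $\rho(T)$ of the adjacency operator of every tree. Indeed, by Lemma \ref{lem-basic}, for $0\le a\le1/2$ the measure $(1+2a\re\zeta)\,m$ is in $\cS(T)$ exactly when $a\rho(T)\le1$.
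\end{remark}

\subsection{Trees of finite type}

We say that $T$ is of {\it finite type} with matrix $A$ if its vertices are divided into types $1,\dots,\ell$, all of which occur, and each vertex of type $s$ has $A_{st}$ children of type $t$. Then $\Delta_n$ is the largest row sum of $A^n$. If $A$ is irreducible, $b$ is its Perron eigenvalue. We then fix a vector $u$ with positive entries and $Au=bu$; its existence shows that $\Delta_n=O(b^n)$.

\begin{corollary}\label{cor-prim}
Let $A$ be primitive. Then $\nu\in\cS(T)$ if and only if there are $g_1,\dots,g_\ell:\N\to\C$ and a measure $\eta$ on $\T$ such that
\[
\widehat\nu(n)=\sum_{k\ge0}\sum_{t=1}^\ell(A^k)_{st}\,g_t(k+n)\overline{g_t(k)}+u_s\,b^{-n/2}\,\widehat\eta(n),\qquad n\in\N,\ 1\le s\le\ell,
\]
with absolutely convergent series.
\end{corollary}

A tree is {\it spherically symmetric} if all vertices of generation $n$ have the same number $q_n$ of children. If moreover $A$ is irreducible, the type of the root reappears in some generation $p\ge1$. Then $q_{n+p}=q_n$ and $b^p=q_0\cdots q_{p-1}$. We define a matrix $W$ on $\C^{\Z/p\Z}$ by $We_n=\sqrt{q_n/b}\;e_{n+1}$, so that $W^p=I$.

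\begin{theorem}[Irreducible type]\label{thm-irr}
Let $A$ be irreducible.
\begin{enumerate}[\rm(i)]
\item If $T$ is spherically symmetric, then $\nu\in\cS(T)$ if and only if $\nu=P_{1/\sqrt b}*\mu$ for a measure $\mu$ such that the $p\times p$ matrix $\re F_\mu(zW)$ is non-negative definite for all $z\in\D$.
\item Otherwise, there are constants $0<\varepsilon<C<\infty$ such that for every probability measure $\mu$,
\[
\sup_\D|F_\mu-1|\le\varepsilon\ \Longrightarrow\ P_{1/\sqrt b}*\mu\in\cS(T)\ \Longrightarrow\ \sup_\D|F_\mu-1|\le C.
\]
\end{enumerate}
\end{theorem}

For $p=2$, computing a determinant turns the condition in (i) into
\[
(\sqrt{q_0}-\sqrt{q_1})^2\,|F_\mu(z)-F_\mu(-z)|^2\le16\sqrt{q_0q_1}\,\re F_\mu(z)\re F_\mu(-z),\qquad z\in\D.
\]

Suppose next that $A$ is {\it triangular}: $A_{st}=0$ for $t>s$. This class contains $T_q$, $T(q;1)$, all trees with finitely many rays, and all trees obtained by attaching homogeneous trees to a finite tree. For such trees, membership in $\cS(T)$ is decided by $\ell$ scalar tests.

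The {\it Szeg\H{o} function} of a measure $\mu=wm+\mu_\sing$ is the outer function $h$ with $|h|^2=w$ and $h(0)>0$ if $\log w\in L^1(m)$, and is $h=0$ otherwise. Put $a_s=A_{ss}$, and let $D_s\le\infty$ be the supremum of $|\sigma|$ over the vertices of type $s$. Given $\nu$, we construct kernels $R_s$ on $\{i\in\N:i\le D_s\}$ successively for $s=1,\dots,\ell$. First set
\[
L_s(i,j)=\sum_{k\ge0}\sum_{t<s}a_s^kA_{st}\,R_t(i+k+1,j+k+1),\qquad \alpha_s(n)=\widehat\nu(n)-L_s(n,0),
\]
where $0^0=1$ and terms with a zero coefficient are omitted. The {\it $s$-th test} requires that all $L_s(i,i)$ be finite, and in addition the following.
\begin{itemize}
\item If $a_s=0$, then $\alpha_s(0)>0$ or $\alpha_s\equiv0$. With $0/0=0$, we then set
\[
R_s(i,j)=L_s(i,j)+\alpha_s(i)\overline{\alpha_s(j)}/\alpha_s(0).
\]
\item If $a_s\ge1$, then $\alpha_s(n)=a_s^{-n/2}\widehat\mu_s(n)$, $n\in\N$, for some measure $\mu_s$. With $h_s$ the Szeg\H{o} function of $\mu_s$, we then set
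\[
R_s(i,j)=L_s(i,j)+a_s^{-(i+j)/2}\Big(\widehat\mu_s(i-j)-\sum_{k=1}^{\min(i,j)}\widehat h_s(i-k)\overline{\widehat h_s(j-k)}\Big).
\]
\end{itemize}

\begin{theorem}[Triangular type]\label{thm-tri}
Let $A$ be triangular. Then $\nu\in\cS(T)$ if and only if $\nu$ passes the tests $1,\dots,\ell$.
\end{theorem}

\begin{corollary}\label{cor-ex}
Let $p,q\ge1$ be integers.
\begin{enumerate}[\rm(i)]
\item Suppose that the root has $p$ children and all other vertices have $q$ children. Then $\nu\in\cS(T)$ if and only if $\nu=P_{1/\sqrt q}*\mu$, where $\mu=wm+\mu_\sing$ satisfies
\[
\exp\Big(\int_\T\log w\,dm\Big)\ge\Big(1-\frac qp\Big)\mu(\T).
\]
\item Suppose that $T$ is the comb obtained by attaching $p$ new rays to each vertex of a ray. Then a non-zero measure $\nu$ is in $\cS(T)$ if and only if $\nu=|h|^2m$ for an outer function $h\in H^2$ with
\[
p\,\Big\|\frac{h(z)-h(\zeta)}{z-\zeta}\Big\|_{H^2}^2\le|h(\zeta)|^2\qquad\text{for a.e. }\zeta\in\T,
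\]
the norm being taken in the variable $z$.
\end{enumerate}
\end{corollary}

The case $q=1$ of (i) is \cite[Theorem 1.5]{QW1}. The squared norm in (ii) is the local Dirichlet integral of Richter and Sundberg \cite{RS}.

\begin{remark}\label{rem-sharp}
The sequence $(\Delta_n)$ does not determine $\cS(T)$, even up to white noise. The tree of Corollary \ref{cor-ex}(i) with $(p,q)=(4,3)$ and a tree with matrix $\left(\begin{smallmatrix}2&2\\1&1\end{smallmatrix}\right)$ both have $\Delta_n=4\cdot3^{n-1}$ for $n\ge1$. On the first, $P_{1/\sqrt3}*\mu+cm$ is a spectral measure for {\it every} $\mu$ once $c\ge\mu(\T)/3$. On the second, by Theorem \ref{thm-irr}(ii), it is a spectral measure for some $c$ {\it only if} $F_\mu$ is bounded. So, up to white noise, the upper bound in Theorem \ref{thm-main}(i) and the lower bound in Theorem \ref{thm-main}(iii) are both attained.
\end{remark}

\subsection{Shifts on trees: outline of the proof of Theorem \ref{thm-main}}

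Given weights $\lambda:T\to(0,\infty)$, consider the shift on $\ell^2(T,\lambda)$ defined by
\[
(S_\lambda x)(e)=0,\qquad(S_\lambda x)(\sigma)=x(\sigma^{-1})\quad(\sigma\ne e).
\]
Up to unitary equivalence, these are the weighted shifts on rooted trees of \cite{JJS} with non-zero weights. Directly from the definition,
\begin{equation}\label{powers}
\|S_\lambda^n\|^2=\sup_{\sigma\in T}\frac1{\lambda(\sigma)}\sum_{\tau\pmore\sigma,\ d(\sigma,\tau)=n}\lambda(\tau).
\end{equation}
Write $S$ for the shift with $\lambda\equiv1$. Formally, $K_\nu$ is the transposed matrix of $\re F_\nu(S)$. On $T_q$ the operator $S/\sqrt q$ is an isometry, which underlies the operator-theoretic proof of \eqref{QW} in \cite{QW2}. On a general tree, parts (i) and (ii) of Theorem \ref{thm-main} follow from the spectrum of $S$ and the norms of its powers. Part (iii) requires the next result.

\begin{theorem}[Similarity to a contraction]\label{thm-sim}
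Let $T$ be a locally finite rooted tree and suppose that $M=\sup_{n\ge0}\|S_\lambda^n\|<\infty$. Then $S_\lambda$ is a contraction for a Hilbertian norm $\|\cdot\|_*$ such that
\[
(1+4M^2)^{-1}\|x\|\le\|x\|_*\le(1+2M)\|x\|.
\]
In particular, $\|f(S_\lambda)\|\le15M^3\sup_\D|f|$ for every $f$ holomorphic near $\overline\D$.
\end{theorem}

General power bounded operators need not be similar to contractions \cite{Fog}. The conclusion was known for classical weighted shifts \cite{Shi} and for operator-weighted shifts with commuting normal weights \cite{Pet}. For shifts on trees, Budzy\'nski, Dymek and Ptak \cite[Section 4]{BDP} obtained a bounded holomorphic calculus on the disc of radius $\|S_\lambda\|$ and asked about the spectral radius. Theorem \ref{thm-sim} allows any radius $\rho$ for which $S_\lambda/\rho$ is power bounded. We do not claim that the exponent $3$ is optimal.

To construct $\|\cdot\|_*$, we decompose $\lambda$ into geodesic segments, so that no segment goes deeper than those passing just above its initial vertex. The new norm compares the value of $x$ on each segment with its mean value on those older segments. A maximal inequality of Doob's type then shows that the two norms are equivalent.

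\section{Power bounded shifts on trees}

This section contains the proof of Theorem \ref{thm-sim}. Fix $N\ge1$ and put $B_N=\{\sigma:|\sigma|\le N\}$. A {\it segment} is a set $\gamma=\{\sigma:\sigma_0\pless\sigma\pless\sigma_1\}$, where $\sigma_0\pless\sigma_1$ are in $B_N$. We say that $\gamma$ {\it starts} at $\sigma_0$ and has {\it depth} $|\sigma_1|$.

\subsection{Decomposition of the weight}

\begin{lemma}\label{lem-seg}
There is a positive measure $\pi$ on the finite set of segments, with support $\Omega$, such that:
\begin{enumerate}[\rm(a)]
\item $\pi\{\gamma:\sigma\in\gamma\}=\lambda(\sigma)$ for all $\sigma\in B_N$;
\item if $\gamma\in\Omega$ starts at a child of $w$ and $\gamma'\in\Omega$ contains $w$, then $\gamma'$ is at least as deep as $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the vertices in order of decreasing generation. If $|w|=N$, give mass $\lambda(w)$ to $\{w\}$. If $|w|<N$, consider the segments which at this stage start at a child of $w$. To prolong part of the mass of such a segment $\gamma$ means to transfer it to $\gamma\cup\{w\}$.

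If the total mass of these segments is at most $\lambda(w)$, prolong all of it and give the missing mass to $\{w\}$. Otherwise prolong a total mass of exactly $\lambda(w)$, taking the segments in order of decreasing depth. In both cases (a) and (b) hold at $w$. Later steps do not change the segments starting at children of $w$. They only prolong segments containing $w$ towards the root, which preserves their depth and total mass.
\end{proof}

Fix $j\le N$. Let $\Omega_j$ be the set of $\gamma\in\Omega$ that contain a vertex of generation $j$, and call this vertex $\gamma_j$. If $\gamma\in\Omega_j$ and $e\notin\gamma$, let $w(\gamma)$ be the parent of the vertex where $\gamma$ starts. Let $W_j$ be the set of these parents. By Lemma \ref{lem-seg}(b),
\begin{equation}\label{alive}
\text{every segment of $\Omega$ containing a vertex of $W_j$ belongs to $\Omega_j$.}
\end{equation}
So for $\phi:\Omega_j\to\C$ and $w\in W_j$ we may define
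\[
\langle\phi\rangle_w=\frac1{\lambda(w)}\int_{\{\gamma\ni w\}}\phi\,d\pi,\qquad
(E_j\phi)(\gamma)=\begin{cases}\langle\phi\rangle_{w(\gamma)},&e\notin\gamma,\\0,&e\in\gamma.\end{cases}
\]
The operator $E_j$ preserves positivity. It is nilpotent, because the segments containing $w(\gamma)$ start in an earlier generation than $\gamma$. Hence $(I-E_j)^{-1}=\sum_kE_j^k$ exists and preserves positivity.

\subsection{A maximal inequality}

\begin{lemma}\label{lem-max}
On $L^2(\Omega_j,\pi)$ we have $\|E_j\|\le2M$ and $\|(I-E_j)^{-1}\|\le1+4M^2$.
\end{lemma}

\begin{proof}
It suffices to consider non-negative functions. For $\phi\ge0$ and $\gamma\in\Omega_j$, with $\max\emptyset=0$, put
\begin{align*}
\phi^*(\gamma)&=\max\{\langle\phi\rangle_w: w\in W_j,\ w\pless\gamma_j\},\\
\phi^-(\gamma)&=\max\{\langle\phi\rangle_w: w\in W_j,\ w\pless\gamma_j,\ w\notin\gamma\},
\end{align*}
and $\delta=\phi^*-\phi^-$. Then $0\le E_j\phi\le\phi^-\le\phi^*$.

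For $t>0$, let $Z_t$ be the set of minimal elements of $\{w\in W_j:\langle\phi\rangle_w>t\}$. These are pairwise non-comparable. Using \eqref{alive}, we obtain disjoint unions
\[
\{\phi^*>t\}=\bigsqcup_{w\in Z_t}\{\gamma\in\Omega_j:w\pless\gamma_j\},\qquad
G_t:=\{\phi^-\le t<\phi^*\}=\bigsqcup_{w\in Z_t}\{\gamma\in\Omega: w\in\gamma\}.
\]
By Lemma \ref{lem-seg}(a) and \eqref{powers}, the set indexed by $w$ has mass at most $M^2\lambda(w)$ in the first union and exactly $\lambda(w)$ in the second. Therefore
\[
\pi\{\phi^*>t\}\le M^2\pi(G_t),\qquad t\,\pi(G_t)\le\int_{G_t}\phi\,d\pi.
\]
Integrate the first inequality against $2t\,dt$ and the second against $2\,dt$. Setting
\[
J=\int\big((\phi^*)^2-(\phi^-)^2\big)\,d\pi=\|\delta\|^2+2\int\phi^-\delta\,d\pi,
\]
we get
\begin{equation}\label{two}
\|\phi^*\|^2\le M^2J,\qquad J\le2\int\phi\,\delta\,d\pi.
\end{equation}
Since $\|\delta\|^2\le J$, the second inequality gives $J\le2\|\phi\|\sqrt J$. Thus $J\le4\|\phi\|^2$, and $\|E_j\phi\|\le\|\phi^*\|\le2M\|\phi\|$.

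Now let $\psi\ge0$ and take $\phi=(I-E_j)^{-1}\psi$, so that $\phi=\psi+E_j\phi\le\psi+\phi^-$. Insert this bound in the second inequality of \eqref{two} and cancel the term $2\int\phi^-\delta\,d\pi$. We obtain $\|\delta\|^2\le2\int\psi\delta\,d\pi$, hence $\|\delta\|\le2\|\psi\|$. As $J\le2\|\phi^*\|\|\delta\|$, the first inequality of \eqref{two} gives $\|\phi^*\|\le4M^2\|\psi\|$. Finally, $\|\phi\|\le\|\psi\|+\|\phi^*\|\le(1+4M^2)\|\psi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sim}}
For a function $x$ on generation $j$, define $\widetilde x(\gamma)=x(\gamma_j)$ on $\Omega_j$ and
\[
\cE_j(x)=\|(I-E_j)\widetilde x\|^2_{L^2(\Omega_j,\pi)}.
\]
By Lemma \ref{lem-seg}(a) we have $\|\widetilde x\|=\|x\|$. So Lemma \ref{lem-max} gives
\begin{equation}\label{equiv}
(1+4M^2)^{-2}\|x\|^2\le\cE_j(x)\le(1+2M)^2\|x\|^2.
\end{equation}
We claim that for $j<N$,
\begin{equation}\label{mono}
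\cE_{j+1}(S_\lambda x)\le\cE_j(x).
\end{equation}
Put $y=S_\lambda x$ and note that $\widetilde y=\widetilde x$ on $\Omega_j\cap\Omega_{j+1}$. Let $\gamma\in\Omega_{j+1}$. There are two cases.
\begin{itemize}
\item Suppose $\gamma\notin\Omega_j$. Then $w=w(\gamma)$ has generation $j$. The function $\widetilde y$ takes the value $x(w)$ at $\gamma$ and at every segment containing $w$. Hence $(I-E_{j+1})\widetilde y(\gamma)=0$.
\item Suppose $\gamma\in\Omega_j$. Then either $e\in\gamma$ or, by \eqref{alive}, all segments containing $w(\gamma)$ lie in $\Omega_j\cap\Omega_{j+1}$. Hence $(I-E_{j+1})\widetilde y(\gamma)=(I-E_j)\widetilde x(\gamma)$.
\end{itemize}
This proves \eqref{mono}.

Each generation is finite. Letting $N\to\infty$ along a diagonal subsequence, we obtain Hermitian forms $\cE_j$ satisfying \eqref{equiv} and \eqref{mono} for all $j\in\N$. The required norm is given by $\|x\|_*^2=\sum_j\cE_j(x_j)$, where $x_j$ is the restriction of $x$ to generation $j$. The last assertion follows from von Neumann's inequality, since $M\ge1$ implies $(1+2M)(1+4M^2)\le15M^3$. \qed

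\section{Spectral measures on general rooted trees}

\subsection{Basic properties}
By \eqref{powers}, $\|S^n\|^2=\Delta_n$, so $S$ has spectral radius $\sqrt b$. Put $V=S/\sqrt b$. Part (a) of the next lemma and the upper bound in Lemma \ref{lem-coef} repeat arguments of \cite{QW1}.

\begin{lemma}\label{lem-basic}
\leavevmode
\begin{enumerate}[\rm(a)]
\item $\cS(T)$ is a weakly closed convex cone, stable under convolution with any measure.
\item If $F_\nu$ is holomorphic near $\{|z|\le\sqrt b\}$, then $\nu\in\cS(T)$ if and only if $\re F_\nu(S)\ge0$.
\item $P_{1/\sqrt b}*\mu\in\cS(T)$ if and only if $\re F_\mu(tV)\ge0$ for all $0<t<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $K_{\nu*\eta}$ is the entrywise product of $K_\nu$ and the positive definite kernel $\widehat\eta(|\tau|-|\sigma|)$. The rest of (a) is clear. In (b), the series $F_\nu(S)$ converges in norm, and the matrix of its real part is the transpose of $K_\nu$. By (a), $\nu\in\cS(T)$ if and only if $P_t*\nu\in\cS(T)$ for all $t<1$. Since $F_{P_r*\mu}(z)=F_\mu(rz)$, part (c) follows from (b).
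\end{proof}

\begin{lemma}\label{lem-coef}
Let $n\ge1$. Every $\nu\in\cS(T)$ satisfies $|\widehat\nu(n)|\le\nu(\T)\Delta_n^{-1/2}$. Equality holds for the measure $\nu_n\in\cS_1(T)$ defined by
\[
F_{\nu_n}(z)=\frac{1+\Delta_n^{-1/2}z^n}{1-\Delta_n^{-1/2}z^n}.
\]
\end{lemma}

\begin{proof}
Choose $\sigma$ with $\Delta_n$ descendants at distance $n$. The corresponding random variables are orthogonal, and Bessel's inequality for $X_\sigma$ gives the bound. For $t<1$, the operator $B=t^n\Delta_n^{-1/2}S^n$ has norm less than $1$. Hence
\[
\re F_{\nu_n}(tS)=(I-B)^{-1}(I-BB^*)(I-B^*)^{-1}\ge0.
\]
By Lemma \ref{lem-basic}, $P_t*\nu_n\in\cS(T)$, and we let $t\to1$.
\end{proof}

We shall also use the classical Szeg\H{o}-Kolmogorov Theorem (cf. \cite{Nik}) in the following form. Let $h$ be the Szeg\H{o} function of $\mu$, and let $H^2(\mu)$ be the closed span of $\{\zeta^n:n\ge0\}$ in $L^2(\mu)$. Then
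\begin{equation}\label{SK}
H^2(\mu)=L^2(\mu)\ \text{ if }h=0,\qquad H^2(\mu)=h^{-1}H^2\oplus L^2(\mu_\sing)\ \text{ if }h\ne0.
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}}

{\flushleft\it Part} (i). We have $P_{1/\sqrt{\Delta_1}}*\mu=\nu_1*\mu\in\cS(T)$, which is the first inclusion.

Let $\nu\in\cS(T)$. Its Fej\'er means $\nu^{(N)}$ lie in $\cS(T)$, so $\re F_{\nu^{(N)}}(S)\ge0$. For $\zeta\in\T$, multiplication by $\zeta^{|\sigma|}$ conjugates $S$ to $\zeta S$. Hence the spectrum of $S$ contains the whole circle of radius $\sqrt b$. By the spectral mapping theorem,
\[
\re F_{\nu^{(N)}}(\sqrt b\,\zeta)=\sum_{|n|<N}\Big(1-\frac{|n|}N\Big)b^{|n|/2}\,\widehat\nu(n)\,\zeta^n\ge0,\qquad\zeta\in\T.
\]
These densities have mass $\nu(\T)$ and converge weakly to a measure $\mu$ with $\widehat\mu(n)=b^{|n|/2}\widehat\nu(n)$. Thus $\nu=P_{1/\sqrt b}*\mu$.

If $\cP(r)\subset\cS(T)$, Lemma \ref{lem-coef} with $n=1$ gives $r\le\Delta_1^{-1/2}$. If $\cS(T)\subset\cP(r)$, then $\Delta_n^{-1/2}=\widehat\nu_n(n)\le r^n$ for all $n$, so $r\ge b^{-1/2}$.

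{\flushleft\it Part} (ii). Condition (a) is equivalent to $b=\Delta_1$, and hence to (b) by part (i). If (b) holds, then $\mu\mapsto P_{1/\sqrt b}*\mu$ is an affine homeomorphism from the probability measures on $\T$ onto $\cS_1(T)$, and (c) follows.

Assume (c). By Lemma \ref{lem-coef}, the set $\{\nu\in\cS_1(T):\widehat\nu(n)=\Delta_n^{-1/2}\}$ is a non-empty compact face of $\cS_1(T)$. So it contains an extreme point $\kappa_n$. The rotations of $\kappa_n$ are extreme points, and their average is $m$. By uniqueness, $\kappa_n$ is a rotation of $\kappa_1$. Hence $|\widehat\kappa_1(n)|=\Delta_n^{-1/2}$.

Now let $X$ have spectral measure $\kappa_1$ and let $\sigma$ have $\Delta_1$ children. Equality holds in Bessel's inequality, so $X_\sigma=\Delta_1^{-1/2}\sum_{\tau\in\Ch(\sigma)}X_\tau$. Taking the covariance with a descendant of $\sigma$ at distance $n\ge1$ gives $\widehat\kappa_1(n)=\Delta_1^{-1/2}\widehat\kappa_1(n-1)$. Therefore $\Delta_n=\Delta_1^n$ for all $n$, which gives (a).

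{\flushleft\it Part} (iii). Assume (a). The operator $V$ is unitarily equivalent to $S_\lambda$ with $\lambda(\sigma)=b^{-|\sigma|}$, and $\sup_n\|V^n\|=M$. If $\sup_\D|F_\mu-1|\le1/(15M^3)$, Theorem \ref{thm-sim} gives $\|F_\mu(tV)-I\|\le1$ for $t<1$. So (b) follows from Lemma \ref{lem-basic}(c).

To deduce (c) from (b), apply (b) to $(\mu+cm)/(\mu(\T)+c)$ with $c$ large.

Finally, if (a) fails, choose $1\le n_1<n_2<\cdots$ with $\Delta_{n_k}\ge16^kb^{n_k}$. The bounded function $1+\sum_{k\ge1}2^{-k}z^{n_k}$ has positive real part on $\D$, so it equals $F_\mu$ for a probability measure $\mu$. If $P_{1/\sqrt b}*\mu+cm$ were in $\cS(T)$, Lemma \ref{lem-coef} would give $2^{-k-1}\le(1+c)4^{-k}$ for all $k$, which is impossible. So (c) fails. \qed

\subsection{Proof of Proposition \ref{prop-ac}}
Let $X$ have spectral measure $\nu\in\cS_1(T)$. Take $k$ distinct rays and a generation $N$ in which they pass through distinct vertices. For each of these rays $\xi$, let $H_\xi$ be the closed span of $\{X_\sigma:\sigma\in\xi,\ |\sigma|\ge N\}$. The $k$ spaces $H_\xi$ are mutually orthogonal.

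Along $\xi$, the map $X_\sigma\mapsto\zeta^{|\sigma|}$ extends to an isometry into $L^2(\nu)$. It sends $X_e$ to $1$ and $H_\xi$ onto $\zeta^NH^2(\nu)$, which contains $L^2(\nu_\sing)$ by \eqref{SK}. So the projection of $X_e$ on $H_\xi$ has squared norm at least $\nu_\sing(\T)$. It follows that $k\,\nu_\sing(\T)\le1$.

It remains to attain the bound when $k=\#\partial T<\infty$. Let $k_\sigma$ be the number of rays through $\sigma$, and choose $N\ge1$ such that $k_\sigma=1$ for $|\sigma|\ge N$. Take independent standard Gaussian variables $Z_\sigma$ and $Y_{\xi,a}$, where $\sigma\in T$, $\xi\in\partial T$ and $a\in\Z/N\Z$. Set
\[
X_\sigma=\sqrt{1-k_\sigma/k}\;Z_\sigma+\frac1{\sqrt k}\sum_{\xi\ni\sigma}Y_{\xi,\,|\sigma|\bmod N}.
\]
These variables have variance $1$ and are uncorrelated at non-comparable vertices. For distinct comparable $\sigma,\tau$, the covariance is $1/k$ if $N$ divides $d(\sigma,\tau)$ and is $0$ otherwise. So the spectral measure is $(1-1/k)m+\eta/k$, where $\eta$ is the uniform probability measure on the $N$-th roots of unity. \qed

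\subsection{Proof of Theorem \ref{thm-fact}}
Let $X$ have spectral measure $\nu$, and let $H_\sigma$ be the closed span of $\{X_\tau:\tau\pmore\sigma\}$. Spaces attached to non-comparable vertices are orthogonal. Let $\epsilon_\sigma$ be the component of $X_\sigma$ orthogonal to $\bigoplus_{\tau\in\Ch(\sigma)}H_\tau$, divided by its norm if it is non-zero. Iterating the identity $H_\sigma=\C\epsilon_\sigma\oplus\bigoplus_{\tau\in\Ch(\sigma)}H_\tau$ gives
\[
H_\sigma=\Big(\bigoplus_{\tau\pmore\sigma}\C\epsilon_\tau\Big)\oplus H_\sigma^\infty,\qquad
H_\sigma^\infty:=\bigcap_{k\ge0}\ \bigoplus_{\tau\pmore\sigma,\ d(\sigma,\tau)=k}H_\tau=\bigoplus_{\tau\in\Ch(\sigma)}H_\tau^\infty.
\]
Let $\Pi_\sigma$ be the orthogonal projection onto $H_\sigma^\infty$, and set
\[
g_\sigma(i)=\langle X_{\sigma^{-i}},\epsilon_\sigma\rangle,\qquad Q_\sigma(i,j)=\langle\Pi_\sigma X_{\sigma^{-i}},\Pi_\sigma X_{\sigma^{-j}}\rangle.
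\]
Then \eqref{flow} follows from $\Pi_\sigma=\sum_{\tau\in\Ch(\sigma)}\Pi_\tau$. Since $X_\sigma\in H_\sigma$, Parseval's identity for $\widehat\nu(n)=\langle X_{\sigma^{-n}},X_\sigma\rangle$ gives \eqref{fact}.

An isomorphism $T^\sigma\to T^\tau$ induces a unitary map $H_\sigma\to H_\tau$ sending $\epsilon_\sigma$ to $\epsilon_\tau$ and $H_\sigma^\infty$ onto $H_\tau^\infty$. The projection of $X_{\sigma^{-i}}$ on $H_\sigma$ is determined by its inner products $\widehat\nu(i+d(\sigma,\sigma'))$ with the $X_{\sigma'}$, $\sigma'\pmore\sigma$. It is therefore sent to the projection of $X_{\tau^{-i}}$ on $H_\tau$. This proves the last assertion of the theorem.

Conversely, assume \eqref{flow} and \eqref{fact}. Iterating \eqref{flow}, we get for $|\sigma|,|\sigma'|\le N$
\[
K_\nu(\sigma,\sigma')=\sum_{\tau\pmore\sigma,\sigma'}g_\tau\big(d(\sigma,\tau)\big)\overline{g_\tau\big(d(\sigma',\tau)\big)}
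+\sum_{\tau\pmore\sigma,\sigma',\ |\tau|=N}Q_\tau\big(d(\sigma,\tau),d(\sigma',\tau)\big).
\]
Both sums are empty if $\sigma,\sigma'$ are non-comparable. For fixed $\tau$, each summand is a positive definite kernel on $\{\sigma:\sigma\pless\tau\}$, extended by zero. Hence $K_\nu$ is positive definite. \qed

\section{Trees of finite type}

\subsection{Proof of Corollary \ref{cor-prim}}
Every type occurs in arbitrarily late generations. So for $\nu\in\cS(T)$, Theorem \ref{thm-fact} provides sequences $g_s$ and positive definite kernels $Q_s$ on $\N$ with
\[
Q_s(i,j)=\sum_t(A^k)_{st}\,Q_t(i+k,j+k),\qquad k\ge0.
\]
For a finitely supported sequence $(c_i)$, the vector $\big(\sum_{i,j}c_i\overline{c_j}Q_s(i,j)\big)_s$ thus belongs to $\bigcap_kA^k\R_+^\ell$. This intersection is $\R_+u$, since by the Perron-Frobenius Theorem the directions of all columns of $A^k$ tend to that of $u$.

By polarization, $Q_s=u_sQ$ for a positive definite kernel $Q$ with $Q(i,j)=b\,Q(i+1,j+1)$. The Herglotz-Bochner Theorem gives $Q(i,j)=b^{-(i+j)/2}\widehat\eta(i-j)$, and \eqref{fact} becomes the stated formula. Conversely, the kernels $u_sb^{-(i+j)/2}\widehat\eta(i-j)$ satisfy \eqref{flow}, so Theorem \ref{thm-fact} applies. \qed

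\subsection{Proof of Theorem \ref{thm-irr}}

{\flushleft\it Part} (i). We first reduce to a kernel on $\N$, using the generation sums and the boundary measure as in \cite[Section 2]{QW1}. Let $N_n=q_0\cdots q_{n-1}$ and
\[
J_\nu(i,j)=\widehat\nu(j-i)\,\frac{N_{\max(i,j)}}{\sqrt{N_iN_j}},\qquad i,j\in\N.
\]
If $X$ has spectral measure $\nu$, then $J_\nu$ is the covariance of the variables $N_n^{-1/2}\sum_{|\sigma|=n}X_\sigma$. Conversely, if $\xi$ is a uniform random ray, then
\[
K_\nu(\sigma,\tau)=J_\nu(|\sigma|,|\tau|)\cdot\sqrt{N_{|\sigma|}N_{|\tau|}}\;\mathbb P(\sigma\in\xi,\ \tau\in\xi),
\]
and the second factor is a positive definite kernel. So $\nu\in\cS(T)$ if and only if $J_\nu$ is positive definite.

Extend $(q_n)$ periodically to $\Z$, and define $\widetilde W\delta_n=\sqrt{q_n/b}\;\delta_{n+1}$ on $\ell^2(\Z)$. For $\nu=P_{t/\sqrt b}*\mu$ with $t<1$, the kernel $J_\nu$ is the transposed matrix of the compression of $\re F_\mu(t\widetilde W)$ to $\ell^2(\N)$. By periodicity, it is positive definite if and only if $\re F_\mu(t\widetilde W)\ge0$.

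For any arc $\Gamma\subset\T$ with $m(\Gamma)=1/p$, the map $\delta_n\mapsto\sqrt p\,\zeta^ne_{n\bmod p}$ is unitary from $\ell^2(\Z)$ onto $L^2(\Gamma,m;\C^p)$. It transforms $\widetilde W$ into multiplication by $\zeta W$. Hence $P_{t/\sqrt b}*\mu\in\cS(T)$ if and only if $\re F_\mu(t\zeta W)\ge0$ for all $\zeta\in\T$. We conclude by Lemma \ref{lem-basic}(a) and Theorem \ref{thm-main}(i).

{\flushleft\it Part} (ii). The first implication follows from Theorem \ref{thm-main}(iii). For the second, regard $u$ as a function on $T$, so that $\sum_{\tau\in\Ch(\sigma)}u(\tau)=b\,u(\sigma)$. If $u$ were constant on each generation, $T$ would be spherically symmetric. So $u$ is non-constant on some generation $k\ge1$.

For $1/2\le|z|<1$, put
\[
x(\sigma)=\bar z^{|\sigma|}\,b^{-|\sigma|/2}\,u(\sigma).
\]
Then $x\in\ell^2(T)$ and $V^*x=\bar zx$. Below, $c_1,c_2\in(0,1)$ depend only on $T$. Let $\Sigma$ be the set of vertices having the type of the root. Every vertex has a descendant in $\Sigma$ at distance less than $\ell$, and the values of $|x|$ at neighbouring vertices have uniformly bounded ratios. Therefore
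\[
\sum_{\sigma\in\Sigma}|x(\sigma)|^2\ge c_1\|x\|^2.
\]
For $\sigma\in\Sigma$, consider the set of descendants of $\sigma$ at distance $k$. These sets are pairwise disjoint. On each of them, any function in the range of $V^k$ is constant, whereas $x$ takes two values differing by at least $c_2|x(\sigma)|$. So the squared distance from $x$ to that range is at least $\theta\|x\|^2$, where $\theta=c_1c_2^2/2$.

Now suppose $P_{1/\sqrt b}*\mu\in\cS_1(T)$. For $t<1$ set
\[
f(w)=\frac{F_\mu(tw)-1}{F_\mu(tw)+1}.
\]
Since $\re F_\mu(tV)\ge0$, its Cayley transform $f(V)$ is a contraction. Since $f(0)=0$, the vector $f(V)^kx$ is in the range of $V^k$. Hence
\[
|f(z)|^k\|x\|^2=|\langle f(V)^kx,x\rangle|\le\sqrt{1-\theta}\,\|x\|^2.
\]
By the maximum principle, $|f|\le r:=(1-\theta)^{1/(2k)}<1$ on $\D$. Letting $t\to1$, we obtain $\sup_\D|F_\mu-1|\le2r/(1-r)$. \qed

\subsection{Proof of Theorem \ref{thm-tri}}
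Let $T^{[s]}$ be the tree descending from a vertex $o$ of type $s$. Enlarge it to $\widetilde T^{[s]}$ by a chain of $D_s$ ancestors $o^{-1},o^{-2},\dots$, and put $o^{0}=o$ and $|o^{-i}|=-i$. Call $s$ {\it admissible} if there are Hilbert space vectors $X_\sigma$, $\sigma\in\widetilde T^{[s]}$, all lying in the closed span of those indexed by $T^{[s]}$, such that
\[
\langle X_\sigma,X_\tau\rangle=K_\nu(\sigma,\tau),\qquad\sigma\in\widetilde T^{[s]},\ \tau\in T^{[s]}.
\]
Such a family is unique up to a unitary map. If $\nu\in\cS(T)$, then every type $s$ is admissible. Indeed, to obtain $X_{o^{-i}}$, choose $\sigma\in T$ of type $s$ with $|\sigma|\ge i$ and project $X_{\sigma^{-i}}$ onto $H_\sigma$. Conversely, the root has type $\ell$, so $\nu\in\cS(T)$ if $\ell$ is admissible. The theorem therefore follows by induction from the next lemma.

\begin{lemma}
Suppose that each $t<s$ is admissible, and that $R_t$ is the Gram matrix of the corresponding vectors $X_{o^{-i}}$. Then $s$ is admissible if and only if $\nu$ passes the $s$-th test. In that case the Gram matrix for type $s$ is $R_s$.
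\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of type $s$ in $T^{[s]}$, and let $\widetilde U$ be its union with the added ancestors. Then $U$ is an $a_s$-homogeneous tree, reduced to $\{o\}$ if $a_s=0$. Its complement in $T^{[s]}$ is a union of mutually non-comparable subtrees of lower types. Exactly $a_s^kA_{st}$ of these have a root $v$ of type $t$ in generation $k+1$. Let $H'=\bigoplus_vH_v$ be the orthogonal sum of the spaces they span.

For $\sigma\in\widetilde U$, we seek $X'_\sigma\in H'$ having the prescribed inner products with all $X_\tau$, $\tau\notin\widetilde U$. If $\sigma\pless v$, its component in $H_v$ must be the vector attached to the ancestor of $v$ at distance $d(\sigma,v)$. Otherwise this component must be $0$. So the vectors $X_\sigma'$ exist if and only if all $L_s(i,i)$ are finite. In that case
\[
\langle X'_{o^{-i}},X'_{o^{-j}}\rangle=L_s(i,j),\qquad\langle X'_\sigma,X'_\tau\rangle=L_s\big(d(\sigma,\tau),0\big)\quad(\sigma\pless\tau\in U),
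\]
and the vectors at non-comparable vertices are orthogonal.

Write $X_\sigma=X_\sigma'\oplus X_\sigma''$. Admissibility now amounts to the existence of vectors $X''_\sigma$, $\sigma\in\widetilde U$, which lie in the closed span of those indexed by $U$, are orthogonal at non-comparable vertices, and satisfy
\begin{equation}\label{resid}
\langle X''_\sigma,X''_\tau\rangle=\alpha_s\big(d(\sigma,\tau)\big),\qquad\sigma\pless\tau\in U.
\end{equation}

If $a_s=0$, this is possible exactly when $\alpha_s(0)>0$ or $\alpha_s\equiv0$. Then $X''_{o^{-i}}=(\alpha_s(i)/\alpha_s(0))X''_o$, which gives the formula for $R_s$.

Let $a=a_s\ge1$. By \eqref{QW}, the vectors indexed by $U$ exist exactly when $\alpha_s(n)=a^{-n/2}\widehat\mu_s(n)$ for a measure $\mu_s$. We show that the remaining vectors then exist as well. The sums
\[
\Theta_n=a^{-n/2}\sum_{\tau\in U,\ |\tau|=n}X''_\tau
\]
satisfy $\langle\Theta_n,\Theta_{n'}\rangle=\widehat\mu_s(n'-n)$, so we may identify $\Theta_n$ with $\zeta^n\in L^2(\mu_s)$. For $Y\in H^2(\mu_s)$ and $\tau\in U$, the number $\langle Y,X''_\tau\rangle$ depends only on $|\tau|$. Hence it equals $a^{-|\tau|/2}\langle Y,\Theta_{|\tau|}\rangle$. If $\Pi$ denotes the projection of $L^2(\mu_s)$ onto $H^2(\mu_s)$, it follows that
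\[
X''_{o^{-i}}=a^{-i/2}\,\Pi(\zeta^{-i})
\]
satisfies \eqref{resid}. By \eqref{SK}, $\Pi=I$ when $h_s=0$. Otherwise the functions $\zeta^{-k}/h_s$, $k\ge1$, taken to be zero on the singular part, form an orthonormal basis of $\ker\Pi$. Moreover $\langle\zeta^{-i},\zeta^{-k}/h_s\rangle=\widehat h_s(i-k)$. This gives the formula for $R_s$.
\end{proof}

\subsection{Proof of Corollary \ref{cor-ex}}
For (i), give the root type $2$ and all other vertices type $1$. The first test says that $\nu=P_{1/\sqrt q}*\mu$. If $h$ is the Szeg\H{o} function of $\mu$, then $R_1(1,1)=(\mu(\T)-|h(0)|^2)/q$. Since $D_2=0$, the second test says that $\mu(\T)-pR_1(1,1)\ge0$. We conclude using $|h(0)|^2=\exp\int\log w\,dm$.

For (ii), give type $2$ to the original ray and type $1$ to the attached rays. The first test is passed with $\mu_1=\nu$. Let $h$ be the Szeg\H{o} function of $\nu$ and write $\nu=|h|^2m+\eta$. Then
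\[
R_1(i,j)=\widehat\eta(i-j)+\sum_{l\ge0}\widehat h(i+l)\overline{\widehat h(j+l)},\qquad L_2(i,j)=p\sum_{k\ge1}R_1(i+k,j+k).
\]
Put $h^{[k]}(z)=\sum_{l\ge0}\widehat h(k+l)z^l$ and $\Phi=\sum_{k\ge1}|h^{[k]}|^2$ on $\T$. The numbers $L_2(i,i)$ are finite if and only if $\eta=0$ and $\Phi\in L^1(m)$. In that case $L_2(n,0)=p\,\widehat\Phi(n)$. So the second test is passed if and only if $\eta=0$ and $p\,\Phi\le|h|^2$ almost everywhere. Finally, for almost every $\zeta\in\T$,
\[
\frac{h(z)-h(\zeta)}{z-\zeta}=\sum_{k\ge1}h^{[k]}(\zeta)\,z^{k-1},\qquad z\in\D,
\]
and the squared $H^2$-norm of this function is $\Phi(\zeta)$. \qed

\end{document}
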